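\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\mathcal{OG}}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\sy}{\mathfrak{sp}}
\newcommand{\bE}{\partial_E}

\title{On Kontsevich's theorem, without invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kontsevich, extended to all cyclic operads by Conant and Vogtmann, gives a Hopf algebra isomorphism between the stable homology of a symplectic Lie algebra and graph homology. We give a short proof which uses neither invariant theory nor complete reducibility. The point is that gluing a chain into graphs, and then cutting the graphs apart using new labels, can be carried out by an explicit product of operators which are homotopic to the identity.
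\end{abstract}

\maketitle

\section{Introduction}

In \cite{K1,K2} Kontsevich showed that three infinite-dimensional Lie algebras, modeled on the Poisson algebra of polynomials, have homology which can be computed from complexes of finite graphs. Through these complexes the Lie algebras are tied to invariants of 3-manifolds, to moduli spaces of curves and to the groups $Out(F_r)$. Conant and Vogtmann \cite{CV} gave a complete proof, incorporating a correction due to Kontsevich, in the setting of an arbitrary cyclic operad $\cO$. Their main theorem says that a gluing map $\psi$, from the Chevalley--Eilenberg complex of a Lie algebra $\LO_\infty$ to a graph complex $\G$, induces an isomorphism of Hopf algebras on homology.

The proof in \cite{CV} has three substantial steps. Complete reducibility of $\sy(2n)$-modules is used to pass to the subcomplex of invariants. Weyl's first fundamental theorem \cite{Weyl} shows that graphs span the invariants. An estimate on a matrix of polynomials in $n$ then shows that no unexpected relations hold for large $n$. Mahajan's account \cite{Mahajan} also rests on invariant theory, as does the treatment of hairy graphs in \cite{CKV2}. The shortest earlier argument we know is Hamilton's \cite{Hamilton}, written for the commutative operad. It gains a good deal by working with coinvariants, but it quotes the theorem that chord diagrams give a basis of the stable invariants. It also computes relative Lie algebra homology, so that the representation theory of $\sy(2n)$ is needed again to reach the absolute homology. For a recent interpretation of these complexes by means of Brauer categories, see \cite{Powell}.

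In this paper all three steps are replaced by one calculation of a few lines (Lemma~\ref{onepair}). A chain involves only finitely many basis vectors, so there is always an unused symplectic pair $p,q$. We write down a quadratic expression in the adjoint action which, after adding a multiple of the identity, contracts two labels of the chain and leaves $p$ and $q$ in their place. Repeating this until the old labels are gone gives a sum over all pairings, and this sum depends only on the image of the chain under $\psi$. Since the adjoint action is trivial on homology, the theorem follows. The proof works over any field of characteristic zero and does not need the assumption of \cite{CV} that $\cO$ is finite-dimensional in each arity.

Several ingredients are borrowed. The map $\psi$, the checks that it respects the boundary and the Hopf structure, and the use of Cartan's homotopy formula are all in \cite{CV}; we include the short proofs. Representing a graph by giving each edge its own symplectic pair is a device used in \cite{Hamilton}. Conant, Kassabov and Vogtmann \cite{CKV} cut edges using new labels, and obtain their trace map by exponentiating an operator which glues one pair of legs. Moving to an auxiliary variable and back is a classical idea, familiar from polarization and Capelli's identity \cite{Weyl}. What we add is the factorization in Proposition~\ref{factor} and the deduction of the theorem from it. We also mention that, according to \cite{Kaygun}, Aboughazi and Ogle proved the related Loday--Quillen--Tsygan theorem without Weyl's invariant theory; we have not seen their argument.

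Section 2 contains the definitions needed to state the theorem, and Section 3 contains the whole proof. In Section 4, which is not needed for the theorem, we recover two by-products of the earlier proofs: the description of the coinvariants, and stability in $n$.

\section{Cyclic operads, graphs and Lie algebras}

We follow the conventions of \cite{CV}, with $\mathbb R$ replaced by any field $\K$ of characteristic zero.

\subsection{Spiders}

Let $\cO=\{\cO[m]\}_{m\geq1}$ be a cyclic operad of $\K$-vector spaces \cite{GK}. The action of $\Sigma_m$ on $\cO[m-1]$ allows us to forget which slot is the output, and to index the slots by any set of $m\geq 2$ \emph{legs}. An operad element indexed in this way is a \emph{spider}. Composition becomes \emph{mating}: from a leg $\lambda$ of $S$ and a leg $\mu$ of $T$ we get a spider $(S,\lambda)\circ(\mu,T)$ whose legs are the remaining legs of $S$ and $T$. The axioms say that mating is bilinear, associative, symmetric in $(S,\lambda)$ and $(T,\mu)$, and compatible with renaming legs. The unit $1_\cO$ is a spider with two interchangeable legs, and mating it with $S$ returns $S$.

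Throughout, $X=(S_1,\ldots,S_k)$ denotes a list of $k\geq0$ spiders with disjoint sets of legs. If $e=(\lambda,\mu)$ consists of a leg of $S_i$ and a leg of $S_j$, with $i<j$, we put
$$X/e=\big((S_i,\lambda)\circ(\mu,S_j),\,S_1,\ldots,\widehat{S_i},\ldots,\widehat{S_j},\ldots,S_k\big),\qquad \epsilon(e)=(-1)^{i+j+1}.$$
The sign is that of the permutation which brings $S_i,S_j$ to the front.

\subsection{The graph complex of $\cO$}

A \emph{pairing} $\pi$ of $X$ is a partition of its legs into pairs. Once each pair is given a direction we have an \emph{$\cO$-graph} $X^\pi$, with ordered vertices colored by the $S_i$ and a directed edge for each pair. Loops, multiple edges, bivalent vertices, disconnected graphs and the empty graph are all allowed.

\begin{definition}\label{graphs}
The space $\G$ is spanned by the $\cO$-graphs $X^\pi$, taken up to renaming of legs, subject to these relations: $X^\pi$ is linear in each $S_i$, and it changes sign when two spiders are transposed or one edge is reversed. Its degree is the number of vertices. With edges directed from earlier spiders to later ones, the boundary is
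\begin{equation}\label{graphbdry}
\bE X^\pi=\sum_{e\in\pi\text{ not a loop}}\epsilon(e)\,(X/e)^{\pi-e}.
\end{equation}
\end{definition}

\subsection{The Lie algebra of $\cO$}

Let $V_n$ have basis $B_n=\{p_1,q_1,\ldots,p_n,q_n\}$, with symplectic form $\omega(p_i,q_i)=1=-\omega(q_i,p_i)$ and all other values on the basis zero. Let $V_\infty=\bigcup V_n$. For $n\leq\infty$ put
$$\LO_n=\bigoplus_{m\geq2}\big(\cO[m-1]\otimes V_n^{\otimes m}\big)_{\Sigma_m}.$$
This is spanned by spiders with a \emph{label} $v_\lambda\in V_n$ on each leg $\lambda$. The bracket of two labeled spiders is
$$[S,T]=\sum_{\lambda\in S,\ \mu\in T}\omega(v_\lambda,v_\mu)\,(S,\lambda)\circ(\mu,T),$$
where the surviving legs keep their labels. It is antisymmetric because $\omega$ is. The Jacobi identity holds because each way of mating three spiders in a row occurs twice in it, with opposite signs.

Let $C=\bigwedge\LO_\infty$ be the Chevalley--Eilenberg complex, so that $H_*(C)=H_*(\LO_\infty;\K)$. It is the union of the subcomplexes $\bigwedge\LO_n$. A labeling $v$ of the legs of $X$ determines a wedge of labeled spiders $X(v)\in C$. These wedges span $C$, and the usual boundary operator reads
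\begin{equation}\label{liebdry}
\partial X(v)=\sum_{i<j}\ \sum_{e=(\lambda,\mu)\in S_i\times S_j}\epsilon(e)\,\omega(v_\lambda,v_\mu)\,(X/e)(v).
\end{equation}
Both $C$ and $\G$ are bigraded, by the number $k$ of spiders and the total number $d$ of legs. Both boundary operators have bidegree $(-1,-2)$.

\subsection{Products and coproducts}

Let $E$ and $O$ be the symplectic embeddings of $V_\infty$ in itself which replace the index $i$ by $2i$ and by $2i-1$. Their images are orthogonal, so $(S,T)\mapsto E(S)+O(T)$ is a Lie algebra map $\LO_\infty\oplus\LO_\infty\to\LO_\infty$. This map and the diagonal induce chain maps
$$x\cdot y=E(x)\wedge O(y),\qquad \Delta X(v)=\sum_{(I,J)}\epsilon(I,J)\,X_I(v)\otimes X_J(v).$$
Here $(I,J)$ runs over the ordered pairs of complementary subsets of $\{1,\ldots,k\}$, the lists $X_I$ and $X_J$ are the corresponding sublists, and $\epsilon(I,J)$ is the sign of the shuffle.

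On $\G$ the product is disjoint union, and connected graphs are primitive. Explicitly,
$$X^\pi\cdot Y^\rho=(X,Y)^{\pi\cup\rho},\qquad \Delta X^\pi=\sum_{(I,J)}\epsilon(I,J)\,X_I^{\pi|I}\otimes X_J^{\pi|J},$$
where now we sum only over those $(I,J)$ for which no edge joins $I$ to $J$. Thus $\G$ is the free graded-commutative algebra on the span $P\G$ of the nonempty connected graphs, with its standard Hopf structure. In both $C$ and $\G$ the unit and counit are given by the part of degree zero, which is $\K$.

\section{From Lie algebra homology to graph homology}

\subsection{The gluing map $\psi$}

For a directed pairing $\pi$ and a labeling $v$, put $w_v(\pi)=\prod_{(\lambda,\mu)\in\pi}\omega(v_\lambda,v_\mu)$. The product $w_v(\pi)X^\pi$ does not depend on the directions, so we may sum over undirected pairings and define
$$\psi\colon C\to\G,\qquad \psi X(v)=\sum_\pi w_v(\pi)\,X^\pi.$$
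This is the map called $\psi_\infty$ in \cite{CV}. It preserves the bidegree, and is zero when $d$ is odd.

\begin{proposition}\label{chain}
The map $\psi$ commutes with the boundary, product, coproduct, unit and counit.
\end{proposition}

\begin{proof}
By \eqref{graphbdry} and \eqref{liebdry}, both $\bE\psi X(v)$ and $\psi\partial X(v)$ are the sum of the terms $\epsilon(e)\,w_v(\pi)\,(X/e)^{\pi-e}$, over all pairings $\pi$ and all $e\in\pi$ joining two different spiders.

In $\psi(E(x)\wedge O(y))$, a pairing which joins a leg of $x$ to a leg of $y$ has weight zero. Since $E$ and $O$ preserve $\omega$, the other pairings add up to $\psi(x)\cdot\psi(y)$.

Both $\Delta\psi X(v)$ and $(\psi\otimes\psi)\Delta X(v)$ are the sum of the terms $\epsilon(I,J)\,w_v(\pi)\,X_I^{\pi|I}\otimes X_J^{\pi|J}$, over all $\pi$ and $(I,J)$ with no edge joining $I$ to $J$. Finally, $\psi$ is the identity in degree zero.
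\end{proof}

\subsection{The cutting map $\sigma_n$}

Fix $n\geq 0$, and let $X^\pi$ have $m$ edges. There are $2^mm!$ ways to number the edges from $1$ to $m$ and choose a direction on each. For each such choice $c$, let $v^c$ be the labeling which puts $p_{n+s}$ on the initial leg and $q_{n+s}$ on the terminal leg of the $s$th edge. Let $|c|$ be the number of edges whose directions in $c$ and in $\pi$ disagree. Define
$$\sigma_n(X^\pi)=\frac1{2^mm!}\sum_c(-1)^{|c|}X(v^c).$$
This expression is unchanged by renaming legs, is linear in each spider, and changes sign when two spiders are transposed or an edge of $\pi$ is reversed. It therefore defines a linear map $\sigma_n\colon\G\to C$. We will not need it to be a chain map.

The only pairing with nonzero weight for $v^c$ is $\pi$, whose weight is $(-1)^{|c|}$. Hence
\begin{equation}\label{section}
\psi\sigma_n=\mathrm{id}.
\end{equation}
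In particular $\psi$ is onto. With Proposition~\ref{chain}, this also confirms that $\bE^2=0$ and that the product and coproduct of $\G$ are chain maps.

\subsection{The operators $D_{a,b}$}

For $a,b\in V_\infty$, let $\xi\in\LO_\infty$ be the unit spider with labels $a$ and $b$, and let $D_{a,b}$ be its adjoint action on $C$. It is bilinear in $a$ and $b$. By the definition of the bracket, $D_{a,b}$ acts on a wedge by applying
\begin{equation}\label{action}
u\mapsto\omega(a,u)\,b+\omega(b,u)\,a
\end{equation}
to one label at a time and adding the results.

\begin{definition}
An operator on $C$ is \emph{admissible} if it is the identity plus a linear combination of nonempty products of operators $D_{a,b}$.
\end{definition}

\begin{lemma}\label{admissible}
If $A$ is admissible, then $\partial A=A\partial$, every cycle $z$ is homologous to $Az$, and $\psi A=\psi$.
\end{lemma}

\begin{proof}
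Separating the terms of $\partial(\xi\wedge x)$ in which $\xi$ is bracketed from the others gives Cartan's formula
$$D_{a,b}\,x=\partial(\xi\wedge x)+\xi\wedge\partial x.$$
So $D_{a,b}$ commutes with $\partial$ and takes cycles to boundaries. The map $f$ in \eqref{action} satisfies $\omega(fu,u')+\omega(u,fu')=0$. Thus in $\psi D_{a,b}X(v)$ the contributions from the two ends of each edge cancel, and $\psi D_{a,b}=0$. The three claims follow.
\end{proof}

\subsection{Gluing and cutting by the adjoint action}

Fix $n$, and put $p_i^*=q_i$ and $q_i^*=-p_i$, so that
\begin{equation}\label{dual}
u=\sum_{b\in B_n}\omega(b,u)\,b^*\qquad\text{for all }u\in V_n.
\end{equation}
For $j>n$ define
$$\Omega_j=\sum_{b\in B_n}D_{b^*,\,q_j}\,D_{b,\,p_j}.$$
We write $x[\lambda\mapsto u]$ for the wedge $x=X(v)$ with the label on $\lambda$ replaced by $u$.

\begin{lemma}\label{onepair}
Suppose that $r$ legs of $x=X(v)$, called \emph{old}, have labels in $V_n$, and that every other label is some $p_l$ or $q_l$ with $n<l<j$. Then
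$$(r+\Omega_j)\,x=\sum_{(\lambda,\mu)}\omega(v_\lambda,v_\mu)\;x[\lambda\mapsto p_j,\ \mu\mapsto q_j],$$
where the sum is over ordered pairs of distinct old legs.
\end{lemma}

\begin{proof}
By \eqref{action}, $D_{b,p_j}$ sends an old label $v_\lambda$ to $\omega(b,v_\lambda)p_j$ and kills the other labels. Summing over $b$ with the help of \eqref{dual}, we get
$$\Omega_j\,x=\sum_{\lambda\text{ old}}D_{v_\lambda,\,q_j}\big(x[\lambda\mapsto p_j]\big).$$
Now $D_{v_\lambda,q_j}$ sends the label $p_j$ on $\lambda$ back to $-v_\lambda$, which contributes $-x$ for each of the $r$ old legs. It sends the label on any other old leg $\mu$ to $\omega(v_\lambda,v_\mu)q_j$, and it kills the remaining labels.
\end{proof}

Applying the lemma repeatedly uses up the old legs two at a time.

\begin{proposition}\label{factor}
Let $d\geq0$ and $m=\lceil d/2\rceil$. The admissible operator
$$A=\Big(1+\frac{\Omega_{n+m}}{d-2m+2}\Big)\cdots\Big(1+\frac{\Omega_{n+2}}{d-2}\Big)\Big(1+\frac{\Omega_{n+1}}{d}\Big)$$
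satisfies $Ax=\sigma_n\psi(x)$ for every chain $x\in\bigwedge\LO_n$ with $d$ legs.
\end{proposition}

\begin{proof}
We may assume $x=X(v)$. We claim that the rightmost $t$ factors take $x$ to
$$\frac{1}{d(d-2)\cdots(d-2t+2)}\sum\ \Big(\prod_{s=1}^t\omega(v_{\lambda_s},v_{\mu_s})\Big)\;x[\lambda_s\mapsto p_{n+s},\ \mu_s\mapsto q_{n+s}:1\leq s\leq t],$$
where the sum is over all sequences $\lambda_1,\mu_1,\ldots,\lambda_t,\mu_t$ of distinct legs. This follows by induction, since for $t<m$ Lemma~\ref{onepair} applies to each term with $r=d-2t$ and $j=n+t+1$.

Take $t=m$. If $d$ is odd there are no such sequences, so $Ax=0=\sigma_n\psi(x)$. If $d=2m$, the denominator is $2^mm!$. A sequence is then the same as a pairing $\pi$ together with a choice $c$ of numbering and directions for its edges, and the corresponding term is $(-1)^{|c|}w_v(\pi)X(v^c)$. So $Ax=\sum_\pi w_v(\pi)\,\sigma_n(X^\pi)=\sigma_n\psi(x)$.
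\end{proof}

Every chain lies in some $\bigwedge\LO_n$, so we have the following.

\begin{corollary}\label{kill}
Every bihomogeneous element of $\ker\psi$ is killed by an admissible operator.\qed
\end{corollary}

\subsection{The isomorphism}

We can now prove the theorem of Kontsevich and Conant--Vogtmann.

\begin{theorem}\label{main}
For every cyclic operad $\cO$, the map $\psi$ induces an isomorphism of Hopf algebras $H_*(\LO_\infty;\K)\to H_*(\G)$.
\end{theorem}

\begin{proof}
We check that $\psi_*$ is bijective in each bidegree, so all chains below are bihomogeneous. We use Lemma~\ref{admissible} and \eqref{section} freely.

Suppose $z\in C$ is a cycle with $\psi z=\bE y$. The homologous cycle $z'=z-\partial\sigma_0y$ lies in $\ker\psi$, so by Corollary~\ref{kill} there is an admissible $A$ with $Az'=0$. Since $z'$ is homologous to $Az'$, it is a boundary. Thus $\psi_*$ is injective.

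Suppose $y\in\G$ is a cycle, and put $x=\sigma_0y$. Then $\psi\partial x=\bE y=0$, so there is an admissible $A$ with $A\partial x=0$. Now $Ax$ is a cycle and $\psi Ax=\psi x=y$. Thus $\psi_*$ is surjective.

By Proposition~\ref{chain}, the bijection $\psi_*$ carries the product, coproduct, unit and counit of $H_*(\LO_\infty;\K)$ to those of the Hopf algebra $H_*(\G)$. These operations determine the antipode, so $\psi_*$ is an isomorphism of Hopf algebras.
\end{proof}

\begin{corollary}
The primitive part of $H_*(\LO_\infty;\K)$ is isomorphic to $H_*(P\G)$.
\end{corollary}

\begin{proof}
In characteristic zero, homology commutes with graded symmetric powers. So $H_*(\G)$ is the free graded-commutative algebra on the primitive subspace $H_*(P\G)$, and such a Hopf algebra has no other primitives.
\end{proof}

\section{Coinvariants and stability}

\subsection{Coinvariants}

The maps \eqref{action} span $\sy_\infty=\bigcup_n\sy(2n)$. We saw in Lemma~\ref{admissible} that $\psi$ kills $\sy_\infty\cdot C$. Conversely, if $x\in\ker\psi$ is bihomogeneous, Corollary~\ref{kill} gives $x=(1-A)x\in\sy_\infty\cdot C$. Hence $\psi$ identifies the complex of coinvariants $C/(\sy_\infty\cdot C)$ with $\G$. This is the statement for which invariant theory is ordinarily invoked.

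\subsection{Stability}

The proof in \cite{CV} shows along the way that, in each bidegree, the limit is reached at a finite stage. This too can be seen directly, by a standard argument with weights and permutations. The range is the one which invariant theory gives.

\begin{proposition}
If $2n\geq d+2$, then $\psi$ induces an isomorphism $H_{k,d}(\LO_n;\K)\to H_{k,d}(\G)$.
\end{proposition}

\begin{proof}
On a wedge labeled by basis vectors, $D_{p_i,q_i}$ acts as the number of labels $q_i$ minus the number of labels $p_i$. By Cartan's formula, the homology of $\bigwedge\LO_n$ is therefore that of the summand $W_n$ on which all these differences vanish.

The group $Sp(V_n)$ is generated by transvections \cite[Chapter III]{Artin}. These act on chains with $d$ legs by the finite sums $\exp(tD_{a,a})$ with $a\in V_n$, and so act trivially on $H_*(\LO_n;\K)$. In particular the group $\Sigma_n$ permuting the indices acts trivially on homology, and $W_n\to(W_n)_{\Sigma_n}$ is a quasi-isomorphism.

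A wedge in $W_n$ with $d$ legs, labeled by basis vectors, uses at most $d/2$ indices. The part of $(W_n)_{\Sigma_n}$ with $d$ legs is thus $\bigoplus_{l\leq\min(n,d/2)}(U_{l,d})_{\Sigma_l}$, where $U_{l,d}$ is spanned by the wedges of this kind which use exactly the indices $1,\ldots,l$. So for $2n\geq d+2$, the map $(W_n)_{\Sigma_n}\to(W_{n+1})_{\Sigma_{n+1}}$ is bijective on chains with at most $d+2$ legs. Hence $H_{k,d}(\LO_n;\K)\to H_{k,d}(\LO_\infty;\K)$ is an isomorphism, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
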